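\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ALGO}{\textsc{PMC-Closure}}
\newcommand{\Try}{\textsc{Try}}

\title{A short proof that potential maximal cliques\\ can be enumerated in output-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A potential maximal clique (PMC) of a graph $G$ is a maximal clique of one of its minimal triangulations. The set $\Pi_G$ of all PMCs is the input of several exact algorithms, notably for treewidth and minimum fill-in. Berg\'e, Limouzy and Schivre (2026) proved that $\Pi_G$ can be listed in time $O(n^4m|\Pi_G|)$, where $n$ and $m$ are the numbers of vertices and edges.

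We give a short proof of their theorem, with the same bound. It rests on one exchange lemma, uses no minimal separators, and assumes only the Bouchitt\'e--Todinca characterization of PMCs. The proof is constructive, and as a by-product PMCs can be listed with polynomial delay and polynomial space. This answers two questions of Berg\'e, Limouzy and Schivre.
\end{abstract}

\section{Introduction}

Bouchitt\'e and Todinca~\cite{BT01,BT02} showed that an optimal tree decomposition can be assembled from a restricted family of bags, the potential maximal cliques (PMCs). Whether this family can be listed in time linear in its size stayed open until the recent work of Berg\'e, Limouzy and Schivre~\cite{BLS26}. This paper gives a much shorter route to their result.

\subsection{Motivations}

Let $G=(V,E)$ have $n$ vertices and $m$ edges. A \emph{minimal triangulation} of $G$ is a chordal graph obtained by adding an inclusion-wise minimal set of edges to $G$. A vertex set is a \emph{PMC} if it is a maximal clique of such a graph, and $\Pi_G$ denotes the set of PMCs.

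Once $\Pi_G$ is known, dynamic programming solves \textsc{Treewidth} and \textsc{Minimum Fill-In} in time $n^{O(1)}|\Pi_G|$~\cite{FKTV08}. The same holds for many problems asking for a large induced subgraph of bounded treewidth~\cite{FTV15}. To keep this bound when only $G$ is given, one needs an \emph{output-linear} enumeration of $\Pi_G$, meaning one that runs in time $n^{O(1)}|\Pi_G|$.

\subsection{Enumeration algorithms}

The algorithm of Bouchitt\'e and Todinca~\cite{BT02} deletes a vertex $a$, lists the PMCs of $G\setminus\{a\}$ recursively, and builds the remaining PMCs from minimal separators. Some of them require a pair of separators, so the algorithm is output-quadratic. Brosse, Conte, Limouzy, Punzi and Rucci~\cite{BCLPR24} adapted it to polynomial space, with running time $O(n^8|\Pi_G|^4)$. Polynomial delay is known for triconnected planar graphs~\cite{GKTZ25}. Kenig~\cite{Ke26} lists the PMCs of size at most $k$ with delay $2^{O(k^3)}n^4\log n$.

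Berg\'e, Limouzy and Schivre~\cite{BLS26} replace the loop over pairs of separators by a search in a directed graph on $\Pi_G$, in the spirit of Proximity Search~\cite{CU19}. The difficulty is to show that the search reaches every PMC. For this they develop a greedy removal of conflicts and a characterization of the sets that contain a PMC. They then construct special separators, called shutters, by an iterative process, and derive a preimage of a given PMC from each of two kinds of shutter.

\subsection{Contributions and consequences}

We give a new proof of the main theorem of~\cite{BLS26}.

\begin{restatable}{theorem}{mainResult}\label{th:main}
The PMCs of a connected graph $G$ with $n\ge 2$ vertices and $m$ edges can be listed in time $O(n^4m|\Pi_G|)$.
\end{restatable}

The simplification comes from a known fact: a PMC of an induced subgraph always extends to a PMC of the whole graph (Lemma~\ref{le:lift}). To find a preimage, we may therefore delete every vertex that is in the way. In the subgraph that remains, a suitable PMC can be written down explicitly, and we extend it back to $G$ (Lemma~\ref{le:exchange}). This replaces all the constructions listed above. The same lemma also treats PMCs containing $a$, so the algorithm no longer has to enumerate minimal separators.

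The outline is borrowed. The recursion on $G\setminus\{a\}$ and the case distinction in Theorem~\ref{th:preimage} go back to~\cite{BT02}. From~\cite{BLS26} we take the search among PMCs and the use of the component of $a$ to measure progress. Our generation rule is a streamlined form of theirs, and the set $A$ in Lemma~\ref{le:exchange} plays the role of the component that grows during their construction of shutters. Adding the neighborhood of one vertex to a known solution is also how Berry, Bordat and Cogis~\cite{BBC00} generate minimal separators.

Our preimages can be computed in polynomial time, so reverse search~\cite{AF96} applies. This gives the following result, which is not needed for Theorem~\ref{th:main}. Both polynomial delay and output-linear time in polynomial space were left open in~\cite{BLS26}.

\begin{restatable}{theorem}{delayResult}\label{th:delay}
The PMCs of a graph can be listed, without repetition, with polynomial delay and polynomial space.
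\end{restatable}

\subsection{Perspectives}

We have not tried to optimize the polynomials in either theorem. Our algorithm also remains recursive. It is asked in~\cite{BLS26} whether a search started from a single PMC of $G$ already finds all the others, and we do not settle this question.

\section{Preliminaries}

\subsection{Graph notations and connectivity}

Graphs are finite, simple and nonempty. From now on they may be disconnected, since we work with arbitrary induced subgraphs. For $X\subseteq V$, we write $G[X]$ for the subgraph induced by $X$, and $G\setminus X$ for $G[V\setminus X]$. The set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$. For $a\notin X$, the component of $G\setminus X$ containing $a$ is $C(a,X)$. A component $C$ of $G\setminus X$ is \emph{full} for $X$ if $N(C)=X$.

As in~\cite{BLS26}, a vertex $u$ \emph{sees $v$ despite $X$} if some $(u,v)$-path has no internal vertex in $X$. For $t\in X$, let $R(t,X)$ be the set of vertices of $X$ that $t$ sees despite $X$, including $t$ itself. One graph search computes it in time $O(n+m)$.

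\subsection{Potential maximal cliques}

The following characterization is the only result we use without proof.

\begin{theorem}[{\cite[Theorem~3.15]{BT01}}]\label{th:charac}
A set $\Omega\subseteq V$ is a PMC of $G$ if and only if
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em,itemsep=0pt]
\item no component of $G\setminus\Omega$ is full for $\Omega$, and
\item any two vertices of $\Omega$ see each other despite $\Omega$.
\end{enumerate}
\end{theorem}

This holds for disconnected graphs too: minimal triangulations are formed component by component, and (P2) confines $\Omega$ to one component. Condition (P2) says that $R(t,\Omega)=\Omega$ for all $t\in\Omega$. Hence $O(n)$ graph searches decide whether a set is a PMC, in time $O(n(n+m))$.

The next lemma is known~\cite{BT02,BCLPR24}. We include its proof for completeness.

\begin{lemma}[Lifting]\label{le:lift}
If $Y$ is a PMC of an induced subgraph $G[U]$, then $G$ has a PMC $\Omega$ with $\Omega\cap U=Y$. In particular, $|\Pi_{G[U]}|\le|\Pi_G|$.
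\end{lemma}

\begin{proof}
Adding the missing vertices one at a time, we may assume $U=V\setminus\{a\}$. The set $Y$ satisfies (P2) in $G$. If it is not a PMC of $G$, then it has a full component in $G$. This component contains $a$, because $Y$ has no full component in $G[U]$. So $a$ sees every vertex of $Y$ despite $Y\cup\{a\}$, and $Y\cup\{a\}$ satisfies (P2). It also satisfies (P1), since the components of $G\setminus(Y\cup\{a\})$ are those of $G[U]\setminus Y$.
\end{proof}

\section{Output-linear enumeration of PMCs}

\subsection{Presentation of the algorithm}

New PMCs are generated by one rule: add the neighborhood of a vertex, and keep what another vertex sees.

\begin{definition}[Successors]
The \emph{successors} of a PMC $\Omega'$ are the sets $R(t,\Omega'\cup N(u))$ with $t,u\in\Omega'$.
\end{definition}

There are at most $n^2$ successors, and they need not be PMCs. Algorithm~\ref{alg:closure} tests them, starting from sets supplied by a recursive call. It keeps a collection $\Pi$ and a queue $Q$. The instruction \Try$(X)$ inserts $X$ into both if $X$ is a PMC of $G$ that is not yet in $\Pi$, and does nothing otherwise.

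\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{A graph $G=(V,E)$.}
\KwOut{The set $\Pi_G$.}
\lIf{$|V|=1$}{\Return $\{V\}$}
choose any $a\in V$, and let $\Pi$ and $Q$ be empty\;
\For{$Y\in{}$\ALGO$(G\setminus\{a\})$}{
  \Try$(Y)$ and \Try$(R(a,Y\cup\{a\}))$\label{line:seeds}\;
}
\While{$Q$ is not empty}{
  remove a set $\Omega'$ from $Q$\;
  \lFor{each successor $X$ of $\Omega'$}{\Try$(X)$}
}
\Return $\Pi$\;
\caption{\ALGO}\label{alg:closure}
\end{algorithm}

The rule works because extra vertices inside one component of $G\setminus\Omega$ are easy to discard.

\begin{lemma}[Recovery]\label{le:recover}
Let $\Omega$ be a PMC, $D$ a component of $G\setminus\Omega$, and $t\in\Omega\setminus N(D)$. If $\Omega\subseteq X\subseteq\Omega\cup D$, then $R(t,X)=\Omega$.
\end{lemma}

\begin{proof}
Since $N(D)\subseteq\Omega\setminus\{t\}$, a path from $t$ with no internal vertex in $\Omega$ cannot enter $D$. Hence $t$ sees no vertex of $X\setminus\Omega$ despite $X$. For the same reason, the paths from $t$ given by (P2) have no internal vertex in $X$.
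\end{proof}

\subsection{An exchange in active components}

We adapt the notion of active separator from~\cite{BT02} to components.

\begin{definition}[Active component]
Let $\Omega$ be a PMC of $G$. A component $D$ of $G\setminus\Omega$ is \emph{active} if $\Omega$ violates \textup{(P2)} in the graph $G\setminus D$.
\end{definition}

The central lemma pushes a PMC into an active component, towards a prescribed vertex $r$, in a way that the rule can undo.

\begin{lemma}[Exchange]\label{le:exchange}
Let $\Omega$ be a PMC, $D$ an active component of $G\setminus\Omega$, and $r\in D$. There is a PMC $\Omega'$ of $G$ such that:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\Omega\setminus N(D)\subseteq\Omega'\subseteq\Omega\cup D$ and $\Omega\not\subseteq\Omega'$;
\item $\Omega$ is a successor of $\Omega'$;
\item either $r\in\Omega'$ or $C(r,\Omega')\subsetneq D$.
\end{enumerate}
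\end{lemma}

\begin{proof}
Let $F=V\setminus(\Omega\cup D)$, and note that no edge joins $F$ to $D$. For $A\subseteq D$, let $H_A$ be the graph on $\Omega$ in which two vertices are adjacent when $G$ has a path between them with all internal vertices in $F\cup A$. Then $H_D$ is complete by (P2), while $H_\emptyset$ is not, because $D$ is active.

\medskip\noindent\textit{Construction.}
Call $A\subseteq D$ \emph{rooted} if it is empty, or if it is connected and contains $r$. Take a maximal rooted set $A$ such that $H=H_A$ is not complete. Put $Z=\{r\}$ if $A=\emptyset$, and $Z=N(A)\cap D$ otherwise. As $A\ne D$, the set $Z$ is nonempty. For each $z\in Z$, the set $A\cup\{z\}$ is rooted, so $H_{A\cup\{z\}}$ is complete.

Thus, for $z\in Z$, the ends of a non-edge of $H$ are joined by a path with internal vertices in $F\cup A\cup\{z\}$. This path must use $z$, so it avoids $F$. Therefore,
\begin{equation}\label{eq:star}
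\text{for each $z\in Z$, both ends of each non-edge of $H$ have a neighbor in $A\cup\{z\}$.}
\end{equation}
The set $N(A)\cap\Omega$ is a clique of $H$. Extend it to a maximal clique $W$ of $H$. A vertex of $\Omega\setminus W$ is an end of a non-edge of $H$ and has no neighbor in $A$. So~\eqref{eq:star} gives that, in $G$,
\begin{equation}\label{eq:complete}
\text{every vertex of $\Omega\setminus W$ is adjacent to every vertex of $Z$.}
\end{equation}
In particular $\Omega\setminus N(D)\subseteq W$. Fix $t\in\Omega\setminus N(D)$, which exists by (P1). Since $H$ is not complete, we can also fix $x\in\Omega\setminus W$ and $y\in W$ that are nonadjacent in $H$. We claim that
\[
Y=W\cup Z\quad\text{is a PMC of}\quad G[U],\qquad\text{where } U=Y\cup F\cup A\cup\{x\}.
\]

\noindent\textit{Condition \textup{(P2)}.}
Two vertices of $W$ see each other through $F\cup A$, since $W$ is a clique of $H$. Two vertices of $Z$ see each other through $x$, by~\eqref{eq:complete}. Now let $w\in W$ and $z\in Z$. If $wx$ is an edge of $H$, we follow the corresponding path from $w$ to $x$ and then the edge $xz$. Otherwise, by~\eqref{eq:star}, $w$ has a neighbor in the connected set $A\cup\{z\}$, so it sees $z$ through $A$.

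\medskip\noindent\textit{Condition \textup{(P1)}.}
The graph $G[U]\setminus Y$ has vertex set $F\cup A\cup\{x\}$, and no edge joins $A$ to $F\cup\{x\}$. The component $A$, if nonempty, is not adjacent to $t$. The component containing $x$ is not adjacent to $y$, since $xy$ is not an edge of $H$. Every other component lies in $F$ and is not adjacent to $Z$. So no component is full, and the claim holds.

\medskip\noindent\textit{Conclusion.}
By Lemma~\ref{le:lift}, $G$ has a PMC $\Omega'$ with $\Omega'\cap U=Y$. It contains $W$ and avoids $F\cup\{x\}$, which gives~(i). For any $u\in Z$, we have $\Omega\subseteq\Omega'\cup N(u)\subseteq\Omega\cup D$ by~\eqref{eq:complete} and~(i). Lemma~\ref{le:recover} yields $R(t,\Omega'\cup N(u))=\Omega$, which gives~(ii). Finally, if $A=\emptyset$ then $r\in Z\subseteq\Omega'$. Otherwise $\Omega'$ avoids $A$ and contains $N(A)\subseteq W\cup Z$, so $C(r,\Omega')=A\subsetneq D$. This gives~(iii).
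\end{proof}

For example, take the cycle $r,z,x,t,y$ with $\Omega=\{x,t,y\}$ and $D=\{r,z\}$. Then $A=\{r\}$, $Z=\{z\}$ and $W=\{t,y\}$. The PMC $\Omega'=\{z,t,y\}$ is obtained by exchanging $x$ for $z$, and indeed $\Omega=R(t,\Omega'\cup N(z))$.

\subsection{Preimage of a PMC}

Suppose that $G$ has at least two vertices, and fix $a\in V$. We measure progress as follows.

\begin{definition}[Rank]
The \emph{rank} of a PMC $\Omega$ is $|C(a,\Omega)|$ if $a\notin\Omega$, and $-|C(a,\Omega\setminus\{a\})|$ if $a\in\Omega$.
\end{definition}

\begin{theorem}[Existence of a preimage]\label{th:preimage}
Every PMC $\Omega$ of $G$ satisfies at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item $\Omega=Y$ or $\Omega=R(a,Y\cup\{a\})$ for some PMC $Y$ of $G\setminus\{a\}$;
\item $\Omega$ is a successor of a PMC $\Omega'$ of $G$ of smaller rank.
\end{enumerate}
\end{theorem}

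\begin{proof}
Let $S=\Omega\setminus\{a\}$. If $S$ is a PMC of $G\setminus\{a\}$, then (a) holds with $Y=S$, using (P2) when $a\in\Omega$. Assume from now on that it is not.

\medskip\noindent\textbf{Case A: $a\notin\Omega$.}
Deleting $a$ creates no full component, so $\Omega$ violates (P2) in $G\setminus\{a\}$. Hence $D=C(a,\Omega)$ is active. Apply Lemma~\ref{le:exchange} with $r=a$. By~(iii), the rank of $\Omega'$ is smaller than $|D|$, so (b) holds.

\medskip\noindent\textbf{Case B: $a\in\Omega$.}
Now $S$ satisfies (P2) in $G\setminus\{a\}$, so it has a full component $D$ in that graph. This $D$ is a component of $G\setminus\Omega$, and (P1) forces $N(D)=S$ in $G$.

\smallskip
\textit{Suppose that $D$ is active.} Apply Lemma~\ref{le:exchange} with any $r\in D$. By~(i), we have $a\in\Omega'$ and $\Omega'\setminus\{a\}\subseteq S\cup D$, and some $x\in S$ lies outside $\Omega'$. The component $C(a,S)$ avoids $S\cup D$, and it is adjacent to $x$ by (P2). So $C(a,\Omega'\setminus\{a\})$ contains both $C(a,S)$ and $x$. Thus $\Omega'$ has smaller rank than $\Omega$, and (b) holds.

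\smallskip
\textit{Suppose that $D$ is not active.} Then any two vertices of $S$ are joined by a path with all internal vertices in $F=V\setminus(\Omega\cup D)$. Take a minimal nonempty connected set $K\subseteq D$ with $S\subseteq N(K)$, and any $d\in K$. The set $S\cup\{d\}$ is a PMC of $G[S\cup F\cup K]$. Indeed, (P2) holds because $d$ sees all of $S$ through $K$. For (P1), the components inside $F$ are not adjacent to $d$, and those inside $K\setminus\{d\}$ are not adjacent to all of $S$, by minimality. Lemma~\ref{le:lift} extends $S\cup\{d\}$ to a PMC $Y$ of $G\setminus\{a\}$ with $S\subseteq Y\subseteq S\cup D$. Lemma~\ref{le:recover} with $t=a$ gives $\Omega=R(a,Y\cup\{a\})$, so (a) holds.
\end{proof}

\subsection{Analysis of the algorithm}

\mainResult*

\begin{proof}
We show by induction on the number of vertices that \ALGO\ returns $\Pi_G$. This is clear for one vertex. Otherwise, the recursive call is correct by induction, and only PMCs of $G$ enter $\Pi$. Suppose that some PMC is missed, and let $\Omega$ be one of minimum rank. In outcome~(a) of Theorem~\ref{th:preimage}, $\Omega$ is tried at line~\ref{line:seeds}. In outcome~(b), $\Omega'$ is not missed, so it passes through $Q$, and $\Omega$ is tried as one of its successors. Both outcomes give a contradiction.

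For the running time, we store $\Pi$ in a binary trie of characteristic vectors, so that a lookup or an insertion takes $O(n)$ time. Computing a candidate set and trying it then costs $O(n(n+m))$. There are $n$ recursive calls, each on an induced subgraph of $G$. By Lemma~\ref{le:lift}, each of these subgraphs has at most $|\Pi_G|$ PMCs. Within one call, each PMC enters the queue once, so at most $(n^2+2)|\Pi_G|$ candidates are tried. The total time is $O(n^4(n+m)|\Pi_G|)$ for every graph. For a connected graph with $n\ge2$ we have $n\le 2m$, which gives the stated bound.
\end{proof}

\section{Polynomial delay and polynomial space}

We now turn preimages into the parent function of a reverse search~\cite{AF96}. As in~\cite{BCLPR24}, the levels of the recursion are explored depth-first.

\delayResult*

\begin{proof}
First, the set $Y$ or $\Omega'$ given by the proof of Theorem~\ref{th:preimage} can be computed in polynomial time. Lemma~\ref{le:lift} needs one PMC test per added vertex. In Lemma~\ref{le:exchange}, the sets $A$ and $W$ can be grown greedily, since we only use that no single vertex can be added to them. To find $K$, start from $K=D$. While, for some $d\in K$, a component of $G[K\setminus\{d\}]$ is adjacent to all of $S$, replace $K$ by that component. We fix an order $v_1,\dots,v_n$ of $V$ and use it to make every choice deterministic.

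Let $G_i=G[\{v_1,\dots,v_i\}]$. A \emph{node} is a pair $(i,\Omega)$ with $\Omega\in\Pi_{G_i}$. For $i\ge2$, we apply the above computation to $\Omega$ in $G_i$, with $a=v_i$. The \emph{parent} of $(i,\Omega)$ is $(i-1,Y)$ in outcome~(a), and $(i,\Omega')$ in outcome~(b). Moving to the parent either decreases $i$, or keeps $i$ and decreases the rank, which takes at most $2n$ values. So the nodes form a tree with root $(1,\{v_1\})$ and depth at most $2n^2$.

The children of a node $(i,Y)$ can be listed in polynomial time. They are among the pairs $(i,X)$, where $X$ is a successor of $Y$ in $G_i$, and the two pairs $(i+1,Y)$ and $(i+1,R(v_{i+1},Y\cup\{v_{i+1}\}))$, where $R$ is computed in $G_{i+1}$. We remove duplicates and keep the pairs that are nodes with parent $(i,Y)$.

Moreover, every node $(i,Y)$ with $i<n$ has a child. Indeed, Lemma~\ref{le:lift} gives a PMC $\Omega$ of $G_{i+1}$ with $\Omega\setminus\{v_{i+1}\}=Y$. The first step in the proof of Theorem~\ref{th:preimage} makes $(i,Y)$ the parent of $(i+1,\Omega)$. Hence every leaf has the form $(n,\Omega)$.

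We traverse the tree depth-first and output $\Omega$ on first entering $(n,\Omega)$. Each PMC of $G$ is output exactly once. The traversal follows $O(n^2)$ tree edges before the first leaf, between two consecutive leaves, and after the last leaf. Each step takes polynomial time and each leaf produces an output, so the delay is polynomial. We store only the current branch and the lists of children along it, so the space is polynomial too.
\end{proof}

\end{document}
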